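\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\mxx}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Bochner's Problem for Matrix Difference Operators on an Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, up to rational equivalence, the weight matrices of Szeg\H{o} class on $[-1,1]$ whose orthogonal polynomials are eigenfunctions of a symmetric difference operator with eigenvalues tending to infinity. The size of the matrices and the order of the operator are arbitrary, the lattice is not prescribed, and the leading coefficient may be singular. The operator is necessarily of Askey--Wilson type. The weight is assembled from six families of elementary weights, of sizes $1,2,2,2,4,4$, whose scattering matrices are given by theta functions. All six families occur, and the first is that of Askey and Wilson. We also relate solutions to elementary ones by Darboux conjugation.
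\end{abstract}

\section{Introduction}
In this paper a \textbf{weight matrix} is an $N\times N$ positive matrix measure consisting of a density $w(x)$ on $(-1,1)$ and finitely many point masses outside $[-1,1]$, subject to Szeg\H{o}'s condition
$$\int_{-1}^1\frac{\log\det w(x)}{\sqrt{1-x^2}}\,dx>-\infty .$$
We denote it simply by $w$. It defines an inner product $\langle\cdot,\cdot\rangle_w$ on the space $\C[x]^N$ of row vectors of polynomials, and a sequence $P_n$ of orthonormal matrix polynomials.

Bochner \cite{Bo} found the scalar orthogonal polynomials which are eigenfunctions of a second-order differential operator, and Castillo and Shapiro \cite{CS} have now treated arbitrary order. Dur\'an \cite{Du} raised the matrix version of the question. Casper \cite{Ca} produced matrix solutions from scalar ones by Darboux transformations. Casper and Yakimov \cite{CY} proved that this accounts for all solutions satisfying a fullness and a positivity hypothesis; solutions which are not full appear in \cite{BP}.

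The classical polynomials lie at the bottom of a larger hierarchy, which is governed by difference operators. At its top are the Askey--Wilson polynomials \cite{AW}. The theorems of Leonard \cite{Le}, Gr\"unbaum and Haine \cite{GH}, Ismail \cite{Is}, and Vinet and Zhedanov \cite{VZ} show that scalar three-term difference operators lead to nothing beyond this hierarchy. Higher-order scalar examples were constructed by Haine and Iliev \cite{HI}. For matrices, examples are known on the linear lattice \cite{ADR,Bp}, the $q$-linear lattice \cite{AKD} and the Askey--Wilson lattice \cite{AKR,KB}. We know of no published classification, even for $2\times2$ Askey--Wilson operators of order two.

\begin{defn}
A linear map $\delta$ of $\C[x]^N$ is a \textbf{difference operator} if, for all large real $x$,
$$(f\cdot\delta)(x)=\sum_{j=1}^k f(y_j(x))A_j(x).$$
Here the $A_j$ are matrix functions, and the $y_j$ are nonconstant algebraic functions which are positive for large $x$. We call $(w,\delta)$ a \textbf{Bochner pair} if $\delta$ is a $w$-symmetric difference operator, $P_n\cdot\delta=\Lambda_nP_n$ for all $n$, and all eigenvalues of the Hermitian matrices $\Lambda_n$ tend to infinity in absolute value.
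\end{defn}

Without the last condition, the direct sum of a solution and an arbitrary weight would be a solution.

\begin{prob}[Bochner's Problem for Matrix Difference Operators]
Which weight matrices belong to a Bochner pair?
\end{prob}

The purpose of this paper is to solve this problem up to rational equivalence. To describe the answer, put $x(u)=(u+u^{-1})/2$. For a meromorphic matrix function $F$, let $\bar F(u)=\overline{F(\bar u)}$ and $F^*(u)=F(1/\bar u)^*$, and call $F$ real if $\bar F=F$. Fix a real \textbf{base} $p$ with $0<|p|<1$. Let $\theta(u)=(u;p)_\infty(p/u;p)_\infty$, so that $\theta(pu)=\theta(1/u)=-\theta(u)/u$.

\begin{defn}\label{seed}
A \textbf{seed} is a nonzero meromorphic function $g$ on $\C^*$ of one of the following types. In each, $d\ge0$ is an integer and $c\neq0$ is real.
\begin{enumerate}[(I)]
\item $g$ is scalar and real, $g(pu)=cu^dg(u)$, and all poles are simple and satisfy $u^2\in p^{\Z}$.
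\item $p,c>0$, $g$ is scalar, $g(pu)=cu^d\bar g(u)$, and all poles are simple and satisfy $u^2\in p^{2\Z+1}$.
\item $p=a^2$ with $a>0$, and for some real $r_1,\dots,r_4$
$$g(u)=\vartheta(u)\mxx{\dfrac{r_1}{\theta(u)}+\dfrac{r_2}{\theta(-u)}}{\dfrac{r_3}{\theta(u/a)}+\dfrac{ir_4}{\theta(-u/a)}}{\dfrac{r_3}{\theta(u/a)}-\dfrac{ir_4}{\theta(-u/a)}}{\dfrac{r_1}{u\theta(u)}-\dfrac{r_2}{u\theta(-u)}},$$
where either $\vartheta(u)=\theta(u/c)$ and $d=0$, or $\vartheta=1$ and $d=1$.
\end{enumerate}
A \textbf{double} of a seed with $d=0$ is a matrix $\mxx{g}{bI}{bI}{-g^*}$ with $b>0$.
\end{defn}

Let $h$ be a seed or a double. We will see that $hh^*=\omega I$ for a scalar function $\omega$. Let $\gamma_h$ be the outer function with $\gamma_h\gamma_h^*\omega=1$ and $\gamma_h(0)>0$. It is meromorphic on $\C$ and has no zeros or poles in the open unit disc. Put $S_h=\varepsilon\gamma_hh$, where $\varepsilon=\pm u^j$ is a normalization fixed in \S\ref{converse}. Among row vectors meromorphic on $\C$ and without poles in $0<|u|\le1$, let
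$$M_h=\begin{cases}\{F: F(u)=F(1/u)S_h(u)\}&\text{in types I and III},\\ \{(F,G): G(u)=F(1/u)S_h(u)\}&\text{in type II}.\end{cases}$$
This is a free $\C[x(u)]$-module with the inner product of $L^2$ of the unit circle. In a suitable basis, that inner product is given by a weight matrix, which we call the \textbf{elementary weight} of $h$. The sizes are as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
&type I&type II&type III\\\hline
seed&1&2&2\\
double&2&4&4\\\hline
\end{tabular}
\end{center}

Finally, $X=\pm x(u^\ell)$ is a polynomial of degree $\ell$ in $x=x(u)$, so $\C[x]^N$ is a free $\C[X]$-module of rank $\ell N$. Rewriting a weight in the basis given by $1,x,\dots,x^{\ell-1}$ yields a weight of size $\ell N$ in the variable $X$, as in \cite{DV}. We call it an \textbf{$\ell$-folding}.

\begin{thm}[Main Theorem]\label{main}
Let $(w,\delta)$ be a Bochner pair. Then the following is true.
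\begin{enumerate}[(a)]
\item $(f\cdot\delta)(x(z))=\sum_\zeta f(x(\zeta z))A_\zeta(z)$ for finitely many $\zeta>0$ and rational matrices $A_\zeta$.
\item There is $R\in GL_N(\C(x))$ such that, on $(-1,1)$,
$$w=R\,(w_1\oplus\dots\oplus w_k)\,R^*.$$
Each $w_i$ is an $\ell_i$-folding of a scalar polynomial multiple of an elementary weight. Its base $p_i$ is such that $p_i^{\ell_i}$ lies in the group generated by the numbers $\zeta$.
\item Conversely, every direct sum of $\ell_i$-foldings of elementary weights with $p_i^{\ell_i}>0$ belongs to a Bochner pair.
\end{enumerate}
\end{thm}

Call $w$ and $w'$ \textbf{rationally equivalent} if $w'=R_1wR_2$ on $(-1,1)$ with $R_1,R_2\in GL_N(\C(x))$. The theorem says that a rational equivalence class contains a solution if and only if it contains one of the direct sums in (c). It does not say which members of such a class are solutions, but Theorem \ref{darboux} relates solutions to the models by Darboux conjugation. Scalar weights alone do not suffice: Proposition \ref{irred} gives three families of $2\times2$ solutions which are equivalent neither to sums nor to foldings of scalar weights.

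Our method is to study the scattering matrix of $w$ rather than $w$ itself. Two ideas are borrowed. Encoding finite order as a polynomial relation between left and right multiplication by $x$ is a form of the ad-condition of Duistermaat and Gr\"unbaum \cite{DG}. Splitting a weight by idempotents in an algebra of adjointable operators follows \cite{CY}. We find the idempotents in a larger algebra than the algebra of eigenoperators, and so need no fullness hypothesis.

\subsection{A Brief Reading Guide}
Section 2 collects the analytic facts we need, and Section 3 proves the Main Theorem. A reader interested only in the construction of solutions can read Lemma \ref{seeds} and \S\ref{converse}, and then turn to the examples in Section 4. Section 5 concerns Darboux conjugation.

\subsection{Terminology and Notation}
\begin{itemize}
\item Vectors are rows and operators act on the right, so products are read from left to right.
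\item $(F\cdot T_\zeta)(z)=F(\zeta z)$ and $(F\cdot s)(z)=F(1/z)$. Matrix functions act by multiplication.
\item $\dag$ is the antilinear anti-involution with $A^\dag=A^*$, $T_\zeta^\dag=T_{\bar\zeta}$ and $s^\dag=s$. On Laurent polynomials it is the adjoint for $L^2$ of the unit circle.
\item A \textbf{projection} is an idempotent fixed by $\dag$.
\item An operator is \textbf{regular at $z_0$} if its output is holomorphic at $z_0$ whenever its input is holomorphic at the points where it is evaluated.
\item $W(e^{i\tau})=\pi|\sin\tau|\,w(\cos\tau)$ is the density of $w$ on the circle. Polynomials in $x$ are viewed as functions of $z$ through $x=x(z)$.
\end{itemize}
We use three classical results. By Tsen's theorem, a finite-dimensional division algebra over $\C(x)$ is commutative. By the Fej\'er--Riesz theorem, a rational function which is nonnegative on the circle has the form $rr^*$ with $r$ rational. By Birkhoff's theorem, a matrix function holomorphic and invertible near the circle factors as $S_-\operatorname{diag}(u^{k_i})S_+$, where $S_+^{\pm1}$ is holomorphic on $|u|\le1$ and $S_-^{\pm1}$ on $1\le|u|\le\infty$. All $k_i$ vanish if the function has positive definite real part on the circle \cite{GK}.

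\section{Background}
\subsection{Szeg\H{o} Asymptotics}
\begin{thm}[Aptekarev--Nikishin \cite{AN}; see {\cite[Theorem 2]{Ko}}]\label{szego}
For every weight matrix, the $P_n$ can be normalized so that $\sqrt2\,z^nP_n(x(z))$ converges locally uniformly in the unit disc to a holomorphic function $J(z)$. The matrix $J(z)$ is invertible unless $x(z)$ is a mass point. The boundary values of $E=J^{-1}$ satisfy $EE^*=W$ almost everywhere.
\end{thm}

Let $w^0$ be a second weight, with data $P_n^0$ and $J^0$. A linear map $\nu$ is \textbf{banded} of width $l$ if
$$P^0_n\cdot\nu=\sum_{|j|\le l}c_j(n)P_{n+j}.$$
This holds when $\nu$ has an adjoint and both maps raise degrees by at most $l$.

\begin{lem}\label{band}
Let $\nu$ be banded.
\begin{enumerate}[(a)]
\item For every closed disc $U$ in $0<|z|<1$, we have $\max_j\|c_j(n)\|=O(\sup_U\|z^nP^0_n\cdot\nu\|)$.
\item Suppose $\nu=\sum T_\zeta A_\zeta$ with $\zeta\ge\zeta_0>0$ and $A_\zeta$ rational. Then $\zeta_0^nc_j(n)$ has a limit $c_j$, and $J^0(\zeta_0z)A_{\zeta_0}(z)E(z)=\sum_{|j|\le l}c_jz^{-j}$.
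\end{enumerate}
\end{lem}
\begin{proof}
The linear maps $(c_j)\mapsto\sqrt2\sum_jc_jz^nP_{n+j}$, from a finite-dimensional space to functions on $U$, converge to the injective map $(c_j)\mapsto\sum_jc_jz^{-j}J(z)$. This gives (a). It also gives (b), because $\sqrt2(\zeta_0z)^nP_n^0\cdot\nu\to J^0(\zeta_0z)A_{\zeta_0}(z)$ on a small disc near $0$.
\end{proof}

\subsection{Adjoints of Difference Operators}
For $\psi(x,y)=\sum\psi_{ij}x^iy^j$, put $\delta_\psi=\sum\psi_{ij}x^j\delta x^i$. This multiplies the term $f(y_j)A_j$ of $\delta$ by $\psi(x,y_j)$. If $\delta$ is $w$-symmetric, the adjoint of $\delta_\psi$ is $\delta_{\psi'}$, where $\psi'(x,y)=\bar\psi(y,x)$.

We say that $\delta$ is of \textbf{Askey--Wilson type} if $\delta=\sum T_\zeta A_\zeta$ with finitely many \textbf{shifts} $\zeta>0$ and rational $A_\zeta$. By interpolation the $A_\zeta$ are unique, so $A_{1/\zeta}(z)=A_\zeta(1/z)$. For $\zeta\neq1$, the functions $x(z)$ and $x(\zeta z)$ generate $\C[z^{\pm1}]$. Hence, for every $g$ in some nonzero ideal of $\C[z^{\pm1}]$, we can choose $\psi$ so that
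\begin{equation}\label{isolate}
\delta_\psi=T_\zeta\, g(z)A_\zeta(z)+T_{1/\zeta}\,g(1/z)A_\zeta(1/z).
\end{equation}

\begin{lem}\label{adjoint}
If $\delta$ is $w$-symmetric of Askey--Wilson type and $W$ is meromorphic on $\C^*$, then $A_\zeta(z)W(z)=W(\zeta z)A_\zeta^*(\zeta z)$.
\end{lem}
\begin{proof}
Let $\zeta\ne1$. Shrink the ideal so that $\psi$ vanishes when either variable is a mass point, and so that $g(z)A_\zeta$ and $g(z/\zeta)A_\zeta^*$ have no poles in $\C^*$. The identity $\langle I\cdot\delta_\psi,I\rangle_w=\langle I,I\cdot\delta_{\psi'}\rangle_w$ says that
$$G=g(z)A_\zeta W\qquad\text{and}\qquad G_1=g(z/\zeta)WA_\zeta^*$$
have the same mean on the circle. Replacing $g$ by $z^{-n}g$ gives $\widehat G(n)=\zeta^n\widehat G_1(n)$ for all Fourier coefficients. Thus $G(z)=G_1(\zeta z)$. For $\zeta=1$ we argue in the same way with polynomials $g$ in $x$, since both sides are then invariant under $s$.
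\end{proof}

\begin{remk}
The Fourier identity uses neither meromorphy nor Szeg\H{o}'s condition. For $\zeta\ne1$ it shows that $G$ is the boundary value of an $H^1$ function on an annulus. So if some such $A_\zeta$ is nonsingular, Szeg\H{o}'s condition follows from $\det w>0$ almost everywhere.
\end{remk}

\section{Proof of the Main Theorem}
\subsection{The Lattice}
\begin{defn}
A weight $w$ and a $w$-symmetric operator $\delta$ of Askey--Wilson type form an \textbf{admissible pair} if the following hold.
\begin{enumerate}[(i)]
\item No nonzero rational column vector is killed by all $A_\zeta$ with $\zeta<1$.
\item For some $Q\in GL_N(\C(z))$, all $Q(\zeta z)A_\zeta(z)Q(z)^{-1}$ are bounded at $0$. Equivalently, all $T_\zeta A_\zeta$ preserve a lattice in $\C(z)^N$ over the local ring at $0$.
\end{enumerate}
\end{defn}

\begin{prop}\label{lattice}
Every Bochner pair is admissible.
\end{prop}
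\begin{proof}
Let $\Phi(x,y)$ be the product of the distinct minimal polynomials of the $y_j$. For every $x$, the map $f\mapsto(f\cdot\delta)(x)$ kills the multiples of $\Phi(x,\cdot)$, since this is a polynomial identity valid on a half-line. By Lagrange interpolation, for generic $x$,
$$(f\cdot\delta)(x)=\sum_{\Phi(x,y)=0}f(y)A(x,y),$$
with $A$ rational on the curve $\Phi=0$.

Fix a component $\mathcal C$ on which $A\ne0$, and let $\psi$ be the product of the other factors of $\Phi$. Then $\delta_\psi$ is banded. Put
$$\lambda=\limsup_n\max_j\|c_j(n)\|^{1/n},\qquad \mu(x)=\max_{(x,y)\in\mathcal C}|z(x)/z(y)|,$$
where $z(x)$ is the solution of $x(z)=x$ in the unit disc. Take $x$ generic, so that in particular neither $x$ nor any corresponding $y$ lies in the support of $w$.

Given $(x,y)\in\mathcal C$, choose a polynomial $\psi_1$ which vanishes at the other points of $\mathcal C$ over $x$ but not at $(x,y)$. The band coefficients of $\delta_{\psi\psi_1}$ grow at a rate at most $\lambda$, because multiplication by $x$ is a bounded band matrix. Since $(P_n\cdot\delta_{\psi\psi_1})(x)=P_n(y)(\psi\psi_1A)(x,y)$, Theorem \ref{szego} gives $|z(x)/z(y)|\le\lambda$. Thus $\mu\le\lambda$. On the other hand, Lemma \ref{band}(a) gives $\lambda\le\sup_U\mu$ for every small disc $U$ of generic points. So $\mu=\lambda$ identically.

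On some disc, one branch therefore has $|z(y)/z(x)|$ constant, and so $z(y)=\zeta z(x)$. Hence $\mathcal C=\{(x(z),x(\zeta z))\}$. Its branches are among the $y_j$ and are asymptotic to $\zeta^{\pm1}x$, so $\zeta>0$. This shows that $\delta$ is of Askey--Wilson type.

Suppose the $A_\zeta$ have poles at $0$ of maximal order $k>0$, and let $a_\zeta$ be their coefficients of $z^{-k}$. For large $n$, the coefficient of $z^{-n-k}$ in $(z^n+z^{-n})I\cdot\delta$ is $\sum\zeta^{-n}a_\zeta$. It vanishes, because $\delta$ does not raise degrees. So all $a_\zeta=0$, a contradiction, and (ii) holds with $Q=I$.

Finally, suppose $A_\zeta v=0$ for all $\zeta<1$, with $v\ne0$. At a small generic point $z$,
$$\Lambda_n\,z^nP_n(z)v=\sum_{\zeta\ge1}z^nP_n(\zeta z)A_\zeta v$$
stays bounded, while $z^nP_n(z)v$ has a nonzero limit. This contradicts $\Lambda_n^{-1}\to0$.
\end{proof}

\subsection{The Scattering Matrix}
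Until \S\ref{converse}, $(w,\delta)$ is an admissible pair whose shifts lie in a finitely generated group $\Gamma$ of positive numbers.

\begin{lem}
The function $J$ extends meromorphically to $\C$. The matrices $B_\zeta(z)=J(\zeta z)A_\zeta(z)E(z)$ are rational, and $(T_\zeta B_\zeta)^\dag=T_\zeta B_\zeta$.
\end{lem}
\begin{proof}
For $\zeta<1$, Lemma \ref{band}(b) applied to \eqref{isolate} gives $J(\zeta z)g_\zeta A_\zeta=L_\zeta J$, with $L_\zeta$ a Laurent polynomial. By (i) the $L_\zeta$ have no common kernel, so $\sum R_\zeta L_\zeta=I$ for some rational $R_\zeta$. The equation $J=\sum R_\zeta J(\zeta z)g_\zeta A_\zeta$ then continues $J$ to $\C$.

Hence $W=EE^*$ is meromorphic, and Lemma \ref{adjoint} becomes $B_\zeta(z)=B_\zeta^*(\zeta z)$. The left side is meromorphic at $0$ and the right side at $\infty$, so $B_\zeta$ is rational.
\end{proof}

We now replace each vector $f$ by $F=fE$. This turns $\delta$ into $\sum T_\zeta B_\zeta$, and it turns $s$ into
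$$\sigma=sS,\qquad S(z)=J(1/z)E(z).$$
We call $S$ the \textbf{scattering matrix}. We have $S(1/z)=S(z)^{-1}=S^*(z)$, so $\sigma^2=1$ and $\sigma^\dag=\sigma$. For $\zeta\in\Gamma$, put
$$\A_\zeta=\{T_\zeta B:\ B\text{ is rational and }\sigma T_\zeta B\sigma\text{ has a rational coefficient}\},\qquad \A=\bigoplus_{\zeta\in\Gamma}\A_\zeta .$$
This algebra is stable under $\dag$ and under conjugation by $\sigma$. It contains each $T_\zeta B_\zeta$, because $\sigma T_\zeta B_\zeta\sigma=T_{1/\zeta}B_{1/\zeta}$. An element of a single $\A_\zeta$ or $\A_\zeta\sigma$ is called \textbf{graded}. A minimal nonzero projection in $\A_1$ is called \textbf{primitive}.

\begin{lem}\label{idem}
\begin{enumerate}[(a)]
\item If $e,e'$ are primitive, every nonzero graded element $\alpha=e\alpha e'$ is an isomorphism between their ranges, with graded inverse. In particular, $e\A_1e$ is a field.
\item A minimal nonzero projection in $\A_1$ commuting with $\sigma$ is either primitive or equal to $e+e'$, where $e$ is primitive, $e'=\sigma e\sigma$ and $e\A_1e'=0$.
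\item If a projection $\chi\ne0,1$ in $\A_1$ commutes with $\A$ and $\sigma$, then $QwQ^*=w_1\oplus w_2$ on $(-1,1)$ for a nonsingular polynomial matrix $Q$. Each $w_i$ belongs to an admissible pair with shifts in $\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
The orthogonal projection onto the row space of a rational matrix $V$ of full rank is $V^*(VV^*)^{-1}V$, which is rational. Conjugation by $\sigma$ preserves orthogonality. So for $\alpha\in\A_\zeta$, the projections onto its kernel and range lie in $\A_1$, and its partial inverse lies in $\A_{1/\zeta}$. Together with Tsen's theorem, this proves (a).

For (b), let $e_0$ be the given projection. By the same argument, the elements of $e_0\A_1e_0$ commuting with $\sigma$ form a division algebra over $\C(x)$, hence a field $L_0$. Then $e_0\A_1e_0=L_0\otimes_{\C(x)}\C(z)$ is either a field or a product of two fields exchanged by $\sigma$.

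For (c), the idempotent $\Pi=E\chi J$ is meromorphic at $0$ and invariant under $s$, so it is rational in $x$. It commutes with each $T_\zeta A_\zeta$, and $\Pi W=W\Pi^*$. The polynomial vectors in its range and in its kernel form two $\delta$-stable free modules. Let the rows of $Q$ be bases of these modules, and restrict the inner product and $\delta$ to each. Condition (i) passes to the blocks. So does (ii), on intersecting the lattice with the two subspaces.
\end{proof}

By (c) and induction on $N$, \emph{we may and do assume that no such $\chi$ exists.}

\subsection{Poles and Growth}
Let $\zeta_0<1$ be the smallest shift of $\delta$, and put
$$q=\zeta_0^2,\qquad Y=(T_{\zeta_0}B_{\zeta_0})^2\ne0 .$$
By Lemma \ref{band}(b), $Y$ acts on $\HH=\C[z^{\pm1}]^N$, and it is a nonnegative operator there. By (ii), the coefficients of the powers $Y^n$ have poles of bounded order at $0$. By self-adjointness, the same holds at $\infty$. So $Y$ is locally finite, and $\HH$ is an orthogonal sum of its eigenspaces.

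Multiplication by $z$ multiplies eigenvalues by $q$. An orthonormal basis of eigenvectors with eigenvalues in $(q,1]$ therefore identifies the range of $Y$ isometrically with some $\C[z^{\pm1}]^{N'}$. There $Y=T_q\Lambda$, with $\Lambda>0$ constant and diagonal. Let $e_Y\in\A_1$ be the projection onto this range.

\begin{defn}
A graded element $\rho\in\A\sigma$, say $F\cdot\rho=F(\kappa/z)R(z)$, is \textbf{tame} if the following hold.
\begin{enumerate}[(T1)]
\item For all $r>0$ outside a countable set, $\|R\|\le C_r^n$ on the circles $|z|=q^nr$, $n\ge1$.
\item For every $z_0\ne0$ close enough to $0$, there is $\beta\in\A_\xi$ with $\xi z_0=\kappa/z_0$ such that $\rho-\beta$ is regular at $z_0$. If $\xi\notin\Gamma$, this means that $\rho$ is regular at $z_0$.
\end{enumerate}
\end{defn}
Testing (T2) on constant and linear germs shows that $(\kappa/z-\xi z)R$ is holomorphic at $z_0$. So the poles in question are simple.

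\begin{prop}\label{tame}
Every graded element of $\A\sigma$ is tame, and $e\A e'\neq0$ for all primitive $e,e'$. Either $S$ is rational, or every nonzero graded element of $\A\sigma$ has poles accumulating at $0$.
\end{prop}
\begin{proof}
We first show that $e_Y\sigma$ is tame. Let $R$ be its matrix, and write $\sigma Y\sigma=T_{1/q}B'$. The identity $Y\sigma=\sigma(\sigma Y\sigma)$ gives $\Lambda R(z)=R(z/q)B'(z)$, in the above coordinates on the range of $Y$. By (ii), $B'(z)=Q_1(z/q)^{-1}B''(z)Q_1(z)$, with $Q_1$ meromorphic at $0$ and $B''$ bounded there. Iteration gives (T1).

For (T2), take $z_0$ in a disc about $0$ on which $E$ and $J$ are holomorphic. Choose $n$ so large that $y_0=q^n/z_0$ lies in the same disc. For a polynomial vector $f$, the function $(f\cdot\delta^{2n})E$ is holomorphic at $z_0$.

At most two terms of $\delta^{2n}$ evaluate $f$ at $x(y_0)$. One has shift $q^{-n}$, and it sends $F=fE$ to $F\cdot\sigma Y^n\sigma=F\cdot Y^n\sigma$. The other, say $\beta_0\in\A$, has shift $y_0/z_0$. We can prescribe any finite jet of $F$ at $y_0$, while making $f$ vanish to high order at all the other points involved. Hence $Y^n\sigma+\beta_0$ is regular at $z_0$. The partial inverse $Y^{-n}$ has Laurent polynomial coefficients, so $e_Y\sigma+Y^{-n}\beta_0$ is regular at $z_0$. This is (T2).

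A rational matrix is holomorphic in punctured neighborhoods of $0$ and $\infty$, and it grows polynomially there. So tameness is preserved by multiplication on either side by graded elements of $\A$, and by sums within one $\A_\zeta\sigma$.

By Lemma \ref{idem}(a), the condition $e\A e'\ne0$ is an equivalence relation on primitive projections. Decompose $1$ into orthogonal primitive projections, and let $\chi$ be the sum of those equivalent to a fixed primitive $e\le e_Y$. Then $\chi$ is central in $\A$. It is a sum of elements $\alpha^{-1}e\alpha$, so $\chi\sigma$ is tame.

Suppose $\chi\neq1$. Our standing assumption, applied to $\chi\cdot\sigma\chi\sigma$ and then to $\chi+\sigma\chi\sigma$, forces $\sigma\chi\sigma=1-\chi$. In (T2) for $\chi\sigma$ we may then replace $\beta$ by $\chi\beta(1-\chi)=0$. So $\chi\sigma$ has no poles near $0$, and by (T1) and the maximum principle it is meromorphic at $0$. The same then holds for $\sigma=\chi\sigma+(\chi\sigma)^\dag$. Since $S(1/z)=S(z)^{-1}$, the matrix $S$ is rational. But then $\A_1=M_N(\C(z))$, in which $\chi$ is not central. Hence $\chi=1$, which proves the first sentence.

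Finally, suppose a nonzero graded element $\alpha\sigma$ has no poles near $0$. It is meromorphic at $0$ by (T1). The ideal generated by $\alpha$ contains $1$, so $S$ is meromorphic at $0$, and hence rational.
\end{proof}

Call an operator \textbf{homogeneous} if it has Laurent polynomial coefficients and is an eigenvector for conjugation by $Y$. Its \textbf{degree} is the logarithm of the eigenvalue; $\dag$ reverses degrees.

Conjugation by $T_q\Lambda$ acts on matrix entries by $g(z)\mapsto\text{const}\cdot g(qz)$. If a space of operators $T_\zeta B$ over $\C(z)$ is stable under it, then each vector of its reduced echelon basis is an eigenvector. The entries of such a vector are monomials. So \emph{every such space is spanned by homogeneous operators}.

\begin{lem}\label{standard}
Let $e$ be primitive. Its range can be identified, by a rational isometry, with $\C(u)^{N_0}$, where $z=u^\ell$, so that $e\A_1e=\C(u)$ and $e\A e$ contains an operator $Y_e=T_{q^{1/\ell}}\Lambda_e$ with $\Lambda_e>0$ constant.

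If $e'$ is primitive and $e\A_\zeta e'\ne0$, the range of $e'$ can be identified with the same space so that $e\A_\zeta e'$ is spanned over $\C(u)$ by $T_{\zeta^{1/\ell}}C$, with $C>0$ constant and commuting with $\Lambda_e$.
\end{lem}
Here the vectors $u^j$, $0\le j<\ell$, are orthonormal over $\C(z)$.
\begin{proof}
The homogeneous elements of degree zero in $e_Y\A_1e_Y$ form a finite-dimensional $*$-algebra. First let $e$ be a minimal projection in it. If $\alpha\in e\A_1e$ is homogeneous, then $\alpha\alpha^\dag$ and $\alpha^\dag\alpha$ lie in $\C e$. So $\alpha$ is a multiple of a unitary, and it is determined by its degree up to a constant.

The degrees form a group in which the degree of $z$ generates a subgroup of finite index $\ell$. Thus $e\A_1e=\C(u)$, with $u$ unitary and $u^\ell=z$. In particular $e$ is primitive. Orthonormal eigenvectors of $Y$ in $\HH e$ with eigenvalues in $(q^{1/\ell},1]$ give the required identification.

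Now let $e$ be any primitive projection with such an identification, and let $0\ne\alpha\in e\A_\zeta e'$. Put $\eta=\zeta^{1/\ell}$ and $B=T_\eta^{-1}\alpha$, a $\C(z)$-linear map. The element $u'=B^{-1}uB$ lies in the field $e'\A_1e'$ and satisfies $u'^\ell=z$. Then $u'u'^\dag$ is a positive root of unity, so $u'$ is unitary. Hence $H=BB^\dag$ commutes with $u$. It is a matrix function of $u$, nonnegative on the circle.

The operator $\alpha\alpha^\dag=T_\eta HT_\eta$ spans the line $e\A_{\zeta^2}e$, so $H$ is a scalar function times a homogeneous matrix. Its diagonal entries are nonzero, so we may take this matrix to have degree zero. Thus $H=r(u)C^2$, where $C>0$ is constant and commutes with $\Lambda_e$, and $r\ge0$ on the circle. By the Fej\'er--Riesz theorem we may rescale $\alpha$ so that $r=1$.

Then $C^{-1}B$ is a rational isometry onto the range of $e'$. Under it, $\alpha=T_\eta C$ and $\alpha^{-1}Y_e\alpha=Y_e$. This proves the second statement. The first now follows for every primitive projection by Proposition \ref{tame}.
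\end{proof}

\subsection{Normal Forms}
A \textbf{shift module} is an orthogonal direct sum of finitely many $\C[u^{\pm1}]$-modules with an operator $t$, all of the same base $p$ and of one of the following types:
\begin{itemize}
\item types I and II: $\C[u^{\pm1}]$ with $t=\nu T_p$, so that $t^\dag=t$;
\item type III: $\C[u^{\pm1}]^2$ with $t=\nu T_p\mxx{0}{u^{-1}}{a}{0}$ and $a=\sqrt p$, so that $t^\dag=a\,tu$.
\end{itemize}
Here $\nu\ne0$ is real, and $p,\nu>0$ in types II and III. Each summand is irreducible under $u^{\pm1},t^{\pm1}$, and Schur's lemma applies to it, since $tt^\dag$ is diagonal with simple spectrum.

For a meromorphic matrix $h$, write $\hat h=sh$. We consider two conditions.
\begin{itemize}
\item[(A)] $t\hat ht=\kappa\hat h^\dag u^d$ with $d\ge0$ and $\kappa\neq0$ real. In type II, $\kappa>0$. In types I and III, $\hat h^\dag=\hat h$.
\item[(B)] Every pole $u_0$ of $h$ satisfies $u_0^2=p^j$, with $j$ odd in type II, and $\hat h-t^{-j}r/(u-u_0)$ is regular at $u_0$ for some constant $r$.
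\end{itemize}
Condition (A) implies $t^2\hat ht^2=\kappa^2p^d\hat hu^{2d}$. In a basis adapted to the summands this reads
\begin{equation}\label{entries}
h_{ij}(p^2u)=c_{ij}u^{2d}h_{ij}(u).
\end{equation}
Given (A), multiplying by $t$ on both sides carries (B) from $u_0$ to $u_0/p^2$, and already to $u_0/p$ in types I and III. Comparing Laurent coefficients shows that a solution of \eqref{entries} holomorphic on $\C^*$ is a monomial if $d=0$, and is zero if $d>0$.

\begin{lem}\label{seeds}
On one summand, the nonzero solutions of \textup{(A)} and \textup{(B)} are the seeds, up to a monomial factor in type III with $d=1$. Doubles satisfy \textup{(A)} and \textup{(B)} on a sum of two summands. For seeds and doubles, $hh^*$ is scalar.
\end{lem}
\begin{proof}
We may take $\nu=1$. In types I and II, the conditions are those of Definition \ref{seed}. In type III write
$$g=\mxx{e_1+e_2}{e_3+e_4}{e_3-e_4}{(e_1-e_2)/u},\qquad c=\kappa/a.$$
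Condition (A) says that $e_1,e_2,e_3,ie_4$ are real and that $e_i(pu)=c_iu^de_i(u)$, where $(c_i)=(c,-c,c/a,-c/a)$. At $u=\pm a$, the matrix of $t^{-1}$ is a multiple of $\left(\begin{smallmatrix}0&1\\ \pm1&0\end{smallmatrix}\right)$. So (B) says that the $e_i$ have at most simple poles, on $p^\Z$, $-p^\Z$, $ap^\Z$ and $-ap^\Z$ respectively.

Thus $e_1\theta(u)$, $e_2\theta(-u)$, $e_3\theta(u/a)$ and $e_4\theta(-u/a)$ are holomorphic solutions of $\vartheta(pu)=-cu^{d-1}\vartheta(u)$. Such solutions are multiples of $\theta(u/c)$ if $d=0$, monomials if $d=1$, and zero if $d>1$. This gives the formula in Definition \ref{seed}. For $\vartheta=1$ we have
$$e_1^*=-ue_1,\qquad e_2^*=ue_2,\qquad e_3^*=u^2e_3,\qquad e_4^*=-u^2e_4.$$
Hence $g^*=-u^2\operatorname{adj}(g)$. So $gg^*$ is scalar for every seed, and for a double $hh^*=(gg^*+b^2)I$.

For a double, $\hat h=\left(\begin{smallmatrix}\hat g&bs\\ bs&-s\hat g^\dag s\end{smallmatrix}\right)$. Let $t$ act by $t_1$ on the first summand and by $t_2=\kappa st_1^{-1}s$ on the second. Then (A) is immediate.

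For (B), suppose $\hat g$ has polar part $t_1^{-j}r/(u-u_0)$ at $u_0$. Then $\kappa^j\hat g^\dag=t_1^j\hat gt_1^j$ has polar part $t_1^jr/(p^ju-u_0)$ at $1/u_0$. So $-s\hat g^\dag s$ has polar part $-t_2^{-j}r/(p^j/u-u_0)$ at $u_0$. This agrees with $t_2^{-j}r/(u-u_0)$, as required.
\end{proof}

\begin{prop}\label{normal}
Let $e$ or $e+e'$ be a minimal projection commuting with $\sigma$, as in Lemma \ref{idem}(b), and let $\rho=e\sigma$. There are identifications of the ranges with $\C(u)^{N_0}$, where $z=\pm u^\ell$, such that $\rho=\hat h\gamma(u)$. Here $\gamma$ is scalar and meromorphic on $\C$, and $h$ is a seed or a double with $p^\ell\in\Gamma$. In the first case $h$ has type I or III and $\gamma$ is real. In the second case $h$ has type II.
\end{prop}
\begin{proof}
If $S$ is rational, then $\A_1=M_N(\C(z))$. So $e=\sigma e\sigma$ has rank one, and we take $h=1$ and $p=q$. Assume from now on that $S$ is not rational.

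\emph{Step 1: the operator $t$.} Let $\Gamma_e=\{\zeta:e\A_\zeta e\ne0\}$, a nontrivial subgroup of $\Gamma$. For $0\ne\alpha\in e\A_\zeta e$ we have $\alpha\rho=\rho(\sigma\alpha\sigma)$. So near $0$ the poles of $\rho$ are stable under multiplication by $\zeta^{\pm1}$, and such poles exist by Proposition \ref{tame}.

If $\zeta_1,\zeta_2<1$ in $\Gamma_e$ were multiplicatively independent, one pole $z_0$ near $0$ would give poles at all $z_0\zeta_1^i\zeta_2^j$ with $\zeta_1^i\zeta_2^j\le1$. These accumulate in $\C^*$, which is impossible. Hence $\Gamma_e$ is cyclic. Let $\zeta<1$ be its generator.

Suppose first that $e=\sigma e\sigma$. Use Lemma \ref{standard}. Conjugation by $\rho$ is an automorphism of $\C(u)$ covering $z\mapsto1/z$. After rotating $u$ it is $u\mapsto1/u$, and then $z=\pm u^\ell$.

Let $t=T_pC(u)$ be a homogeneous element spanning $e\A_\zeta e$, so that $p^\ell=\zeta$. Since $t^\dag$ spans the same line, $p$ is real and $t^\dag=\lambda tu^j$ for a constant $\lambda$. Multiplying $t$ by a power of $u$, we arrange that $j\in\{0,1\}$.

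If $j=0$, rescale so that $t^\dag=t$. Then $t$ commutes with $Y_e$, and diagonalizing it gives a shift module of type I.

If $j=1$, applying $\dag$ twice gives $|\lambda|^2=p$, and we rescale so that $t^\dag=a\,tu$. Let $v$ be a common eigenvector of $Y_e$ and $tt^\dag$. The vectors $vt^n$ are orthogonal, and $vt^2$ is a multiple of $vu^{-1}$. So they span a summand of type III. Its orthogonal complement is again a submodule, and by induction we obtain a shift module of type III.

Suppose next that the projection is $e+e'$. The set $\{\xi:e\A_\xi e'\ne0\}$ is a coset of $\Gamma_e$. It does not contain $1$, and forming $\alpha\alpha^\dag$ shows that the squares of its elements lie in $\Gamma_e$. So it is $\zeta^{1/2+\Z}$. By Lemma \ref{standard}, $e\A_{\zeta^{1/2}}e'$ is spanned by $t=T_pC$, with $p>0$ and $C>0$. This is a shift module of type II, and $e\A e'$ and $e'\A e$ are spanned by the odd powers of $t$. Again rotate $u$ so that $\rho$ acts on it by $u\mapsto1/u$.

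\emph{Step 2: conditions \textup{(A)} and \textup{(B)}.} In all cases, $t\rho t$ and $\rho^\dag$ lie in the same graded line. So $t\rho t=\rho^\dag\varphi$ with $\varphi\in\C(u)$. Write $\varphi=\kappa u^d\varphi_1$ with $\varphi_1(0)=1$. In types I and III we have $t^\dag\rho t^\dag=t\rho t$, so taking adjoints shows that $\varphi$ is real. In type II, we multiply the identification of the range of $e'$ by a phase to make $\kappa>0$.

The function
$$\gamma(u)=\prod_{n\ge0}\bigl(\bar\varphi_1(p^{2n}u)\,\varphi_1(p^{2n+1}u)\bigr)^{-1}$$
is meromorphic on $\C$, with $\gamma(0)=1$ and $\gamma(pu)=\bar\gamma(u)\varphi_1(u)$. Put $\hat h=\rho\gamma^{-1}$. Then (A) holds, except possibly for the sign of $d$. If $d<0$, then \eqref{entries} would make $h$ grow faster than geometrically along the circles in (T1). So $d\ge0$.

A germ at a point $z_0$ consists of independent germs at the $\ell$ points $u_0$ above it. In (T2) for $\rho$, we may take $\beta$ to be zero or a power $t^{-j}$ times a scalar function, with $j$ odd in type II. It can cancel a pole at $u_0$ only if it evaluates its argument at $1/u_0$, that is, only if $u_0^2=p^j$. This gives (B) near $0$, and (A) propagates it to all of $\C^*$.

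\emph{Step 3: at most two summands.} Group the summands into isomorphism classes. In each class, compress $\hat h$ to one summand, and let $\hat h_0$ act by this compression on every summand of the class. By (B), $\iota=\hat h-\hat h_0$ has no poles. It satisfies \eqref{entries}, so it has Laurent polynomial coefficients and it vanishes unless $d=0$.

We have $\iota^\dag=\iota$ and $t\iota t=\kappa\iota$. In types I and III this is (A). In type II, the relation $t^2\iota t^2=\kappa^2\iota$ and the positivity of $t$ give $t\iota t=\kappa\iota$, and then (A) gives $\iota^\dag=\iota$.

It follows that $\iota^2$ commutes with $u$ and $t$. Choose an irreducible submodule $\HH_1$ on which $\iota^2$ is a scalar. The projection onto $\HH_1+\HH_1\iota$ commutes with $u$, $\hat h_0$ and $\iota$, and hence with $\rho$. It therefore lies in the field $e\A_1e$, so it is the identity. If there is only one summand, Lemma \ref{seeds} completes the proof.

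Suppose there are two summands. If they were isomorphic, Schur's lemma would give $\iota=\iota_0\otimes B$, with $B$ a Hermitian $2\times2$ matrix. An eigenvector of $B$ would then yield a nontrivial projection in $e\A_1e$. So the summands are not isomorphic, and $\iota$ exchanges them. It is $b$ times a unitary involution, for some $b>0$.

Transport the basis of $\HH_1$ by $\iota/b$. Then $h=\left(\begin{smallmatrix}g&bI\\ bI&g_2\end{smallmatrix}\right)$. Since $\rho$ is unitary, $hh^*$ is scalar, which forces $g_2=-g^*$. If $g$ were zero, the projection onto $\HH_1$ would lie in $e\A_1e$. So $g$ is a seed with $d=0$ by Lemma \ref{seeds}, and $h$ is a double.
\end{proof}

\subsection{Elementary Weights Are Solutions}\label{converse}
Let $h$ be a seed or a double of size $N_0$, with the operator $t$ of Lemma \ref{seeds}. Put $\rho=sS_h$. The matrix $S_h$ is unitary on the circle, so it is holomorphic and invertible there. We now fix $\varepsilon$.

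In types I and III, $\omega$ and $\gamma_h$ are real, and $\rho^2=1$. If $h$ has a pole at $u_0=\pm1$, its residue there is scalar by (B), so $(\gamma_hh)(u_0)=\pm I$. Choose $\varepsilon\in\{\pm1,\pm u\}$ so that $S_h(u_0)=-I$ at all such poles. Every $F\in M_h$ then vanishes at them.

In type II, choose $\varepsilon$ so that all Birkhoff exponents of $S_h$ equal $1$. For a seed this only fixes a winding number. For a double we take $\varepsilon=u$. This works because $\gamma_h^{\pm1}$ is holomorphic on the closed disc, and exchanging the columns of $h$ gives a matrix with real part $bI$.

\begin{prop}\label{solutions}
The module $M_h$ has a $\C[x]$-basis whose inner products define a weight matrix. This weight, and each of its $\ell$-foldings with $p^\ell>0$, has a symmetric difference operator $D$ with eigenvalues tending to infinity. For the folding, the shifts of $D$ are $p^{k\ell}$, with $|k|\le1$ in types I and II and $|k|\le2$ in type III. The coefficient of the smallest shift is nonsingular.
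\end{prop}
\begin{proof}
\emph{The operator.} By (A), $t\rho t=\rho^\dag\varphi$, where $\varphi=\kappa u^d(\varepsilon\gamma_h)(pu)/(\overline{\varepsilon\gamma_h})(u)$ is holomorphic in the open unit disc. Thus
\begin{equation}\label{mirror}
\rho t\rho=\varphi t^{-1}.
\end{equation}
By (B), $\rho$ has polar part $t^{-1}r_{u_0}/(u-u_0)$ at the two points with $u_0^2=p$, where possibly $r_{u_0}=0$. Taking adjoints, $\rho^\dag$ has polar part $(t^\dag)^{-1}\bar r_{u_0}/(u-\bar u_0)$ at $\bar u_0$. Put $m_0(u)=-\sum r_{u_0}/(u-u_0)$.

In types I and III, let
$$K=t+\rho t\rho+m,\qquad m(u)=m_0(u)+m_0(1/u)-m_0(0).$$
This operator commutes with $\rho$. We check that it preserves $M_h$. For $F\in M_h$, the function $F\cdot t$ has no poles in $0<|u|\le1/|p|$.

On $|p|\le|u|\le1$, the function $F\cdot\rho t\rho=(F\cdot t)(1/u)S_h(u)$ can have poles only where $u^2=p$ or $u=\pm p$. The former are cancelled by $Fm$. If $h$ has a pole at $\pm p$, it has one at $\pm1$, so $F(\pm1)=0$ and this pole is cancelled as well. On $0<|u|<|p|$ there are no poles, by \eqref{mirror}. So $K$ preserves $M_h$.

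By the same argument, so does $K'=t^\dag+\rho t^\dag\rho+\bar m$. For $F,G\in M_h$ we have
$$\langle F\cdot K,G\rangle=2\langle F\cdot t,G\rangle+\langle Fm,G\rangle=\langle F,G\cdot K'\rangle .$$
In type I we have $K'=K$, and we put $D=K$. In type III we put $D=KK'-2a\varphi(0)x$.

In type II, put $m(u)=\bar m_0(u)+m_0(1/u)$, which is real on the circle, and define
$$(F,G)\cdot D=\bigl(G\cdot t+F\cdot t\rho^\dag+Fm(u),\ \ F\cdot t+G\cdot t\rho+Gm(1/u)\bigr).$$
The same checks show that $D$ preserves $M_h$ and is symmetric. Here $h$ has no poles at $\pm1$ or $\pm p$.

\emph{The basis in type II.} Write $S_h=S_-uS_+$. The map $(F,G)\mapsto GS_+^{-1}=uF(1/u)S_-$ identifies $M_h$ with $\C[u^{\pm1}]^{N_0}$. The pairs with poles of order at most $n$ at $0$ correspond to exponents in $[-n,n+1]$. These are exactly the polynomials of degree at most $n$ in $x$, in the basis given by $1,u$. By \eqref{mirror}, $D$ preserves this filtration. The matrix formed by the basis has determinant a nonzero multiple of $(u^2-1)^{N_0}$.

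\emph{The basis in types I and III.} On each summand, measure the order of a pole at $0$ in steps. In type I, a step is a factor $u^{-1}$. In type III, a step is an application of $t$, so that $u^{-1}$ counts as two steps. For a tuple $n=(n_i)$ indexed by the summands, let $M_n\subset M_h$ consist of the vectors of order at most $n_i$ in the $i$th summand.

The operator $D$ preserves every $M_n$. This is clear from \eqref{mirror} in type I. In type III, the three terms of $K$ raise orders by at most $1,-1,-2$, and those of $K'$ by at most $-1,1,-2$. So the only term of $KK'$ which can raise orders is $t\rho t^\dag\rho=a\varphi(u/p)/u$, and we have subtracted its pole.

By Birkhoff factorization, the vectors $F$ such that $F$ and $F\cdot\rho$ have no poles in $0<|u|\le1$, and poles of order at most $k$ at $0$, form a space of dimension $2N_0k+O(1)$ for $k\gg0$, and $0$ for $k\ll0$. Multiplication by $u-u^{-1}$ embeds the $\rho$-odd vectors in the $\rho$-even ones. Hence $\dim M_n\ge\sum n_i-O(1)$, and $M_n=0$ when all $n_i\ll0$.

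Choose $n$ maximal with $M_n=0$. Raising $n_i$ alone by one produces a vector whose order in the $i$th summand is exactly $n_i+1$. The operator $x$ in type I, or $K$ in type III, raises orders by exactly one step. So each quotient $M_{n+j+1}/M_{n+j}$, $j\ge0$, has dimension equal to the number of summands, where $n+j$ means that $j$ is added to every entry.

Let $j_0$ be the number of steps in $u^{-1}$. It follows that a basis of $M_{n+j_0}$ is a $\C[x]$-basis of $M_h$, and that $M_{n+j_0(k+1)}$ consists of the polynomials of degree at most $k$. The leading terms of the basis vectors are independent, so their determinant is nonzero.

\emph{Conclusion.} Let $E_h$ be the matrix of basis vectors. Then $E_hE_h^*$ is analytic on the circle, invariant under $s$, and generically nonsingular, so it is the density of a weight matrix. The operator $D$ is symmetric and does not raise degrees, for this weight and for its foldings. So the orthogonal polynomials are its eigenfunctions.

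By \eqref{mirror}, $D$ is a combination of the shifts $u\mapsto p^ku$ listed in the statement. Its term of smallest shift is induced by $t$ or $tt^\dag$, which is invertible. Apply Lemma \ref{band}(b) with $l=0$, after a $2$-folding if $p<0$. It shows that $\zeta_0^n\Lambda_n$ has an invertible limit for some $\zeta_0<1$. So the eigenvalues tend to infinity.
\end{proof}

\subsection{The Proof}
\begin{proof}[Proof of the Main Theorem]
Part (a) is contained in Proposition \ref{lattice}. Part (c) follows from Proposition \ref{solutions} by taking direct sums.

For (b), we may assume by Proposition \ref{lattice} and Lemma \ref{idem}(c) that the pair is admissible and has no projection $\chi$ as in that lemma. Write $1$ as an orthogonal sum of minimal projections commuting with $\sigma$, and apply Proposition \ref{normal} to each.

On each block we have $\rho=sS_hr(u)$, where the scalar function $r$ is meromorphic on $\C$ and has modulus one on the circle. So $r$ is rational. In type II we absorb $r$ into the identification of the range of $e'$, and we put $\eta=1$.

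In types I and III, $r$ is real and $r(u)r(1/u)=1$. So $r(u)=\eta(u)/\eta(1/u)$, where $\eta=1+r$, or $\eta=u-u^{-1}$ if $r=-1$. Multiplying $\eta$ by a real polynomial in $x(u)$, we may take it to be a real Laurent polynomial.

In every type, the vectors in $\eta M_h$ are fixed by $\sigma$. Take the basis of each $\eta M_h$ over $\C[x(z)]$ which defines the folding, and let these vectors be the rows of an $N\times N$ matrix $E_0$. Our identifications are isometries, so $E_0E_0^*$ is the density of a direct sum of foldings. The summands are foldings of the elementary weights multiplied by $\eta(u)\eta(1/u)$, which is a polynomial in $x(u)$.

Both $E$ and $E_0$ are meromorphic on $\C$ and solve $F(z)=F(1/z)S(z)$. So $R=EE_0^{-1}$ is meromorphic on $\C$ and invariant under $s$, and hence is rational in $x$. Finally, $W=EE^*=R(E_0E_0^*)R^*$.
\end{proof}

\begin{remk}
The positivity of the $y_j$ was used only to show that $\zeta>0$. Without it, the proof of Proposition \ref{lattice} still gives shifts $\zeta\in\C^*$. If their arguments are rational multiples of $\pi$, the Main Theorem applies to a folding of $w$.
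\end{remk}

\section{Explicit Examples}
\subsection{Examples of Askey--Wilson Type}
A seed of type I is a monomial times $\prod_{i=1}^{4-d}\theta(a_i/u)/\theta(u^{-2})$. We may take $|a_i|<1$, with the set of $a_i$ closed under conjugation. Put
$$E(u)=\frac{(u^2;p)_\infty}{\prod_i(a_iu;p)_\infty}.$$
Then $E(u)/E(1/u)$ is the seed times a function meromorphic on $\C$, so it equals $S_h$ up to a rational factor. Hence the elementary weight is a rational multiple of the Askey--Wilson weight $|E|^2$.

The doubles of type I have the familiar shape of the scattering matrix of a doubly infinite Jacobi matrix. They should be compared with the associated Askey--Wilson recurrences of \cite{GH,IR}; we do not use this identification.

\subsection{Examples of Circular Type}
For $|a_1|,|a_2|<1$, put
$$E(u)=\frac{(pu^2;p^2)_\infty}{\prod_{i=1}^2(a_iu;p^2)_\infty(p\bar a_iu;p^2)_\infty}.$$
Then $\bar E(u)/E(1/u)$ is a function meromorphic on $\C$ times a seed of type II. The elementary weight is therefore rationally equivalent to
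$$w(\cos\tau)=\frac1{\sin\tau}\sum_\pm|E(e^{\pm i\tau})|^2\mxx{1}{e^{\mp i\tau}}{e^{\pm i\tau}}{1}.$$
Here $|E|^2$ has the form of the nonsymmetric Askey--Wilson weight \cite{NS}, with parameters that make it positive on a circle. Other links between that theory and orthogonality on the circle are found in \cite{TVZ}.

\subsection{Irreducible Examples of Size Two}
We have not found the weights of type III in the literature. The next result shows that none of the three families of size two reduces to scalar weights.

\begin{prop}\label{irred}
Let $w$ be the elementary weight of one of the following:
\begin{enumerate}[(a)]
\item a double of a seed of type I which has a pole, with $c^2\notin|p|^\Z$;
\item a seed of type II whose divisor is not invariant under complex conjugation;
\item a seed of type III with $r_1r_2r_3\ne0$, and with $\vartheta=1$ or $|c|\notin a^\Z$.
\end{enumerate}
Then $w$ is rationally equivalent neither to a diagonal weight nor to a folding of a scalar weight.
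\end{prop}
\begin{proof}
Let $Z(w)$ be the algebra of all $\Pi\in M_2(\C(x))$ such that $w\Pi^*w^{-1}$ is rational. Up to isomorphism it depends only on the rational equivalence class. For a diagonal weight it contains a nontrivial idempotent. For a $2$-folding it contains a square root of $(1\pm x)/2$. The field $\C(u)$ contains neither, so it suffices to embed $Z(w)$ in $\C(u)$ over $\C(x)$.

For $\Pi\in Z(w)$, put $B=E_h^{-1}\Pi E_h$. Both $B$ and $B^*$ are meromorphic at $0$, so $B$ is rational. In cases (a) and (c) it satisfies $B(1/u)S_h(u)=S_h(u)B(u)$.

In case (a), the residue at a pole with $u_0^2=p^j$ is a multiple of $\operatorname{diag}(1,c^{-j})$. So $B_{12}(1/u_0)=c^jB_{12}(u_0)$ for infinitely many $j>0$. Comparing growth as $j\to\infty$ gives $B_{12}=0$.

In case (c), the residues at $u_0=\pm p^i$ are multiples of $\operatorname{diag}(p^i,1)$. So $B_{12}(1/u)=\pm uB_{12}(u)$ holds identically with both signs, and again $B_{12}=0$.

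In both cases $B_{21}=0$ similarly. No entry of $S_h$ vanishes identically, so $B$ is scalar.

In case (b), $B$ commutes with $(F,G)\mapsto(G\cdot\rho^\dag,F\cdot\rho)$. A nonzero off-diagonal entry would make $S_h/\bar S_h$ rational, but this function has infinitely many zeros near $0$. So $B=\operatorname{diag}(\beta(u),\beta(1/u))$ with $\beta\in\C(u)$.
\end{proof}

\section{General Structure Results}
The Main Theorem describes the weight. We now describe the operator, using Darboux conjugation in the sense of \cite{Ca}, with an intertwiner that may be rectangular.

\begin{thm}\label{darboux}
Let $(w,\delta)$ be a Bochner pair whose shifts are powers of one number $q<1$. Then there is a Bochner pair $(w^0,\delta_0)$, where $w^0$ is a direct sum of foldings of elementary weights and $\delta_0$ is a direct sum of powers of their operators $D$, with the following property. For some $k$, there are a $k\times k$ matrix polynomial $\mathcal F$ and an operator $\nu:(\C[x]^N)^k\to\C[x]^N$ of Askey--Wilson type, with finite-dimensional cokernel, such that
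$$\mathcal F(\delta_0)\,\nu=\nu\,\delta .$$
\end{thm}
\begin{proof}
The Main Theorem gives $w=R\,rw^0R^*$, where $r$ is a polynomial matrix with $rw^0=w^0r^*$. Choose the powers in $\delta_0$ so that all summands have the same smallest shift $q^m$. Its coefficient is then nonsingular.

Choose a real polynomial $\psi\ne0$ such that $Q=\psi R^{-1}$ and $\psi Rr$ are polynomial matrices and $Q$ vanishes at the mass points. Multiplication by $Q$, from $w^0$ to $w$, has adjoint $\psi Rr$. So it is banded, of some width $l$.

Let $\mathcal V$ be the span of the operators $\delta_0^iQ\delta^j$. They are all banded of the same width $l$. Let $\mathcal V_n$ consist of those with no shift smaller than $q^n$. By Lemma \ref{band}(b),
$$\dim\mathcal V_n/\mathcal V_{n-1}\le(2l+1)N^2 .$$
Left multiplication by $\delta_0$ embeds this quotient in $\mathcal V_{n+m}/\mathcal V_{n+m-1}$. The dimensions are bounded, so these embeddings are bijective for large $n$. Hence $\mathcal V$ is generated over $\C[\delta_0]$ by finitely many elements $\nu_1,\dots,\nu_k$.

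Write $\nu_i\delta=\sum_j\mathcal F_{ij}(\delta_0)\nu_j$, and put $(f_1,\dots,f_k)\cdot\nu=\sum f_i\cdot\nu_i$. Then $\mathcal F(\delta_0)\nu=\nu\delta$. The image of $\nu$ contains $\C[x]^NQ$, which has finite codimension.
\end{proof}

\section{Conclusions}
On an interval, the matrix counterpart of the Askey--Wilson family consists of six families, and no irreducible building block is larger than $4\times4$ before folding. The bound comes from the residues of the scattering matrix. They are scalar up to a shift, and only one reflection remains once they are removed. Several questions are left open.
\begin{itemize}
\item Which weights within a given rational equivalence class, and which point masses, give solutions?
\item Can the intertwiner in Theorem \ref{darboux} be taken square?
\item Which additional solutions appear when the shifts involve irrational rotations?
\item Do the weights of type III have a basic hypergeometric formula, or an interpretation as spherical functions on a quantum group?
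\end{itemize}

\end{document}
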